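# One conditional suffices: a short proof of the exact-observation theorem for partial Markov categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lavore, Román and Sobociński proved that freely adding exact observations to a Markov category with conditionals gives a partial Markov category. Its normalisations and conditionals are computed in the base category, and Bayes' theorem holds in it. We give a short, self-contained proof. It finds a conditional of any process from one conditional in the base category and one application of the observation axiom. The normal form is a special case, and the totality hypothesis is unnecessary. We also prove the converse, and give shorter proofs of their embedding theorem and their Maybe-monad theorem.

## 1. Known results and what is new

Let $\mathbb C$ be a strict Markov category with conditionals, and let $\mathsf{exact}(\mathbb C)$ be obtained by freely adding an observation of each deterministic state. The main result of Di Lavore, Román and Sobociński [DRS, Theorems 5.2–5.4] has three parts:

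- every morphism of $\mathsf{exact}(\mathbb C)$ has a normal form that exhibits a normalisation coming from $\mathbb C$;
- $\mathsf{exact}(\mathbb C)$ has conditionals, computed from those of $\mathbb C$;
- a synthetic Bayes theorem holds in $\mathsf{exact}(\mathbb C)$.

An earlier version of the first two parts is due to Di Lavore and Román [DR].

The simplest proof I know of is the one in [DRS]. It maintains the normal form through a structural induction. Composition destroys this form, so each composition requires a parametrised Bayesian inversion to restore it. Conditionals are then obtained from a separate result, that a conditional of a normalisation is a conditional of the original morphism [DRS, §3.2].

**The new proof** constructs conditionals directly and gets the normal form by setting one object equal to the unit. The table counts the work needed to find a conditional of a term with $n$ compositions.

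| | [DRS] | This paper |
|---|---|---|
| Conditionals or Bayesian inversions taken in $\mathbb C$ | $n+1$ | $1$ |
| Uses of the observation axiom | $n$ | $1$ |
| Composition step of the induction | Bayesian inversion, observation axiom, comonoid laws | interchange law |
| Results about normalisation required | yes | none |
| Totality of $\mathbb C$ assumed | yes | no |

The whole proof is in Section 3 and cites no results. The two remaining sections are complements.

- Section 4 proves that $\mathbb C\to\mathsf{exact}(\mathbb C)$ is faithful for every strict copy-discard category. One functor replaces the analysis of chains of equations in [DRS, Theorem 5.7]. The same functor gives a converse to the main theorem, so $\mathsf{exact}(\mathbb C)$ has conditionals **if and only if** $\mathbb C$ does.
- Section 5 shows that the lemma behind the main theorem also replaces the two long lemmas in the proof of the Maybe-monad theorem [DRS, §3.4].

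**Credit.** Stein and Staton [SS21, SS24] represent a program as an observation-free map followed by a single observation; this is their $\mathsf{Obs}$ construction. They also solve closed inference problems by evaluating a conditional at the observed value. Lemma 2 below is their representation, proved for $\mathsf{exact}(\mathbb C)$. The connection with $\mathsf{Obs}$ is noted in [DRS, Remark 5.5], but the proofs there do not use it. The contribution here is that this representation and one identity, Lemma 3, give the entire theorem.

## 2. Definitions and statement

We write $f;g$ for "first $f$, then $g$", $1$ for identities, and $\sigma$ for symmetries.

A **copy-discard category** is a symmetric monoidal category in which every object has a commutative comonoid structure $\nu_X:X\to X\otimes X$, $\varepsilon_X:X\to I$. These structures are *uniform*:
$$\nu_{X\otimes Y}=(\nu_X\otimes\nu_Y);(1\otimes\sigma\otimes1),\qquad \varepsilon_{X\otimes Y}=\varepsilon_X\otimes\varepsilon_Y,\qquad \nu_I=\varepsilon_I=1_I.$$
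Put $\langle a,b\rangle=\nu;(a\otimes b)$ and $\pi=1_Y\otimes\varepsilon_Z:Y\otimes Z\to Y$. A morphism $f$ is *total* if $f;\varepsilon=\varepsilon$, and *deterministic* if $f;\nu=\langle f,f\rangle$. By uniformity, tensor products of deterministic morphisms are deterministic.

For $m:X\to Y$ and $c:Y\otimes X\to Z$, define
$$m\lhd c=\langle m;\nu_Y,\;1_X\rangle;(1_Y\otimes c)\;:\;X\to Y\otimes Z.$$
([DRS] lists the two inputs of $c$ in the opposite order, which amounts to inserting a symmetry.) If $Y=I$, then $m\lhd c=\langle m,c\rangle$. The following notions are from [CJ, F, DRS].

- A **conditional** of $h:X\to Y\otimes Z$ is a morphism $c$ with $h=(h;\pi)\lhd c$.
- A **normalisation** of $h:X\to Z$ is a morphism $n$ with $h=(h;\varepsilon)\lhd n$. This is a conditional with $Y=I$.
- Morphisms $c,c'$ are **$m$-almost surely equal** if $m\lhd c=m\lhd c'$.
- A **Bayesian inversion** of $f:X\to Y$ with respect to $p:I\to X$ is a morphism $f^\dagger:Y\to X$ with $p;\langle f,1\rangle=(p;f)\lhd f^\dagger$. This is a conditional of $p;\langle f,1\rangle$.

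A **partial Markov category** is a copy-discard category in which all conditionals exist. As in [DRS], a **Markov category** is a partial Markov category in which every morphism is total.

Let $\mathbb C$ be a strict copy-discard category. The strict copy-discard category $\mathsf{exact}(\mathbb C)$ has the same objects. It is generated by a morphism $f^\bullet$ for each morphism $f$ of $\mathbb C$, and an *observation* $z^\circ:K\to I$ for each deterministic $z:I\to K$ of $\mathbb C$. The relations are:

- **(E1)** $(-)^\bullet$ preserves identities, composition, tensor, $\nu$ and $\varepsilon$.
- **(E2)** $(z\otimes w)^\circ=z^\circ\otimes w^\circ$ and $(1_I)^\circ=1_I$.
- **(E3)** $\langle z^\circ,1_K\rangle=z^\circ;z^\bullet$. This is the *observation axiom*.

The functor $(-)^\bullet$ also preserves symmetries, since $\sigma_{X,Y}=\nu_{X\otimes Y};(\varepsilon_X\otimes1_{Y\otimes X}\otimes\varepsilon_Y)$. We call $f^\bullet$ *pure* and usually write it as $f$.

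**Theorem 1.** *Let $\mathbb C$ be a strict partial Markov category.*

**(a) Conditionals.** *Every $h:X\to Y\otimes Z$ in $\mathsf{exact}(\mathbb C)$ has the form $k;(z^\circ\otimes1_{Y\otimes Z})$ with $k:X\to K\otimes Y\otimes Z$ in $\mathbb C$. If $c:K\otimes Y\otimes X\to Z$ is any conditional of $k$ in $\mathbb C$, then the pure morphism*
$$d=(z\otimes1_{Y\otimes X});c$$
*is a conditional of $h$. In particular, $\mathsf{exact}(\mathbb C)$ is a partial Markov category.*

**(b) Normal form.** *Every $h:X\to Z$ in $\mathsf{exact}(\mathbb C)$ equals $(g;z^\circ)\lhd f$ for some $g,f,z$ in $\mathbb C$ with $z$ deterministic. Here $f$ is a normalisation of $h$, and every normalisation of $h$ is $(g;z^\circ)$-almost surely equal to $f$.*

**(c) Bayes' theorem.** *Let $p:I\to X$ and $f:X\to Y$ be in $\mathsf{exact}(\mathbb C)$, and let $y:I\to Y$ be deterministic in $\mathbb C$. A Bayesian inversion $f^\dagger$ of $f$ with respect to $p$ exists, and every such inversion satisfies*
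$$p;\langle f;y^\circ,\;1_X\rangle=(p;f;y^\circ)\otimes(y;f^\dagger).$$
*That is, the prior updated on $y$ equals $f^\dagger$ evaluated at $y$, times the scalar $p;f;y^\circ$.*

If $\mathbb C$ is a Markov category, all pure morphisms are total, and we recover [DRS, Theorems 5.2–5.4] in full.

## 3. The proof

**Lemma 2 (collecting observations).** *Every $h:X\to Y$ in $\mathsf{exact}(\mathbb C)$ equals $k;(z^\circ\otimes1_Y)$ for some $k:X\to K\otimes Y$ and some deterministic $z:I\to K$, both in $\mathbb C$.*

*Proof.* Pure morphisms have this form with $z=1_I$, and observations have it with $k=1_K$. Suppose that $h=k;(z^\circ\otimes1_Y)$ and $h'=k';(w^\circ\otimes1_{Y'})$, where $w:I\to L$. Interchange, naturality of $\sigma$, and (E2) give
$$\begin{aligned}
h;h'&=k;(1_K\otimes k');\big((z\otimes w)^\circ\otimes1_{Y'}\big)\qquad\text{(when composable)},\\
h\otimes h'&=(k\otimes k');(1_K\otimes\sigma_{Y,L}\otimes1_{Y'});\big((z\otimes w)^\circ\otimes1_{Y\otimes Y'}\big).
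\end{aligned}$$
Both have the required form. ∎

In any copy-discard category, say that $s:B\to A$ **recovers the input of** $r:A\to B$ if
$$\langle r,1_A\rangle=r;\langle1_B,s\rangle.\tag{R}$$
Informally, keeping a copy of the input of $r$ is the same as recomputing it from the output by $s$. Axiom (E3) says exactly that $z$ recovers the input of $z^\circ$.

**Lemma 3 (substitution).** *If $s$ recovers the input of $r$, then for all $m:X\to A$ and $c:A\otimes X\to Z$,*
$$(m\lhd c);(r\otimes1_Z)=(m;r)\lhd\big((s\otimes1_X);c\big).$$

*Proof.* By the definition of $\lhd$ and interchange, the two sides are
$$\big\langle m;\langle r,1_A\rangle,\;1_X\big\rangle;(1_B\otimes c)
\quad\text{and}\quad
\big\langle m;r;\langle1_B,s\rangle,\;1_X\big\rangle;(1_B\otimes c).$$
These agree by (R). ∎

**Proof of Theorem 1.**

(a) Put $r=z^\circ\otimes1_Y$ and $s=z\otimes1_Y$, where $k$ and $z$ are given by Lemma 2. Thus $h=k;(r\otimes1_Z)$. Uniformity of $\nu$, axiom (E3), and naturality of $\sigma$ give, in turn,
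$$\langle r,1\rangle
=(\langle z^\circ,1_K\rangle\otimes\nu_Y);(\sigma_{K,Y}\otimes1_Y)
=((z^\circ;z)\otimes\nu_Y);(\sigma_{K,Y}\otimes1_Y)
=r;\langle1,s\rangle.$$
So Lemma 3 applies. With $\pi$ discarding $Z$, we obtain
$$h=\big((k;\pi)\lhd c\big);(r\otimes1_Z)=(k;\pi;r)\lhd d=(h;\pi)\lhd d.$$
The last step holds because $k;\pi;r=k;(r\otimes\varepsilon_Z)=h;\pi$.

(b) Take $Y=I$ in (a), and set $g=k;\pi$ and $f=d$. The last two equations become $h=(g;z^\circ)\lhd f$ and $g;z^\circ=h;\varepsilon$. Hence $f$ is a normalisation. Any normalisation $n$ satisfies $(g;z^\circ)\lhd n=h=(g;z^\circ)\lhd f$.

(c) Bayesian inversions are conditionals, so they exist by (a). Postcompose $p;\langle f,1\rangle=(p;f)\lhd f^\dagger$ with $y^\circ\otimes1_X$, and apply Lemma 3 with $r=y^\circ$ and $s=y$. This gives
$$p;\langle f;y^\circ,\,1_X\rangle=(p;f;y^\circ)\lhd(y;f^\dagger)=(p;f;y^\circ)\otimes(y;f^\dagger),$$
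where the last step uses $\nu_I=1_I$. ∎

The calculation in (c) is that of [DRS], here an instance of Lemma 3. The simplification lies in (a) and (b).

## 4. Faithfulness and the converse

**Theorem 4.** *Let $\mathbb C$ be any strict copy-discard category. Then $(-)^\bullet:\mathbb C\to\mathsf{exact}(\mathbb C)$ is faithful. Moreover, $\mathsf{exact}(\mathbb C)$ has conditionals if and only if $\mathbb C$ does.*

*Proof.* Call a deterministic $z:I\to K$ *trivial* if $z;\varepsilon=1_I$ and $\varepsilon;z=1_K$. We claim that, for deterministic $z:I\to K$ and $w:I\to L$, the state $z\otimes w$ is trivial exactly when both $z$ and $w$ are.

One direction is immediate. For the other, suppose $z\otimes w$ is trivial. The scalars $a=z;\varepsilon$ and $b=w;\varepsilon$ satisfy $ab=1$, and determinism gives $a^2=a$. Hence $a=a^2b=ab=1$, and so $b=1$. Precompose the equation $(\varepsilon;z)\otimes(\varepsilon;w)=1_{K\otimes L}$ with $1_K\otimes w$ and postcompose it with $1_K\otimes\varepsilon_L$. This gives $\varepsilon;z=1_K$. Symmetrically, $\varepsilon;w=1_L$, which proves the claim.

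Form $\mathbb C_0$ by adding to each hom-set of $\mathbb C$ a new morphism $0$, absorbing for composition and tensor. This is again a strict copy-discard category. Indeed, each axiom has the same morphism variables on both sides, so each instance is either $0=0$ or an instance in $\mathbb C$.

Define $R:\mathsf{exact}(\mathbb C)\to\mathbb C_0$ on generators by
$$R(f^\bullet)=f,\qquad
R(z^\circ)=\begin{cases}\varepsilon&\text{if $z$ is trivial,}\\0&\text{otherwise.}\end{cases}$$
This respects (E1), and it respects (E2) by the claim. Relation (E3) becomes $1=\varepsilon;z$ for trivial $z$, and $0=0$ otherwise. So $R$ is a well-defined strict copy-discard functor. Since $R(f^\bullet)=f$, the functor $(-)^\bullet$ is faithful.

Let $k:X\to Y\otimes Z$ be in $\mathbb C$, and suppose that $k^\bullet$ has a conditional $c$. Applying $R$ gives $k=(k;\pi)\lhd R(c)$. Since $k$ is not the new morphism $0$, neither is $R(c)$. So $R(c)$ is a conditional of $k$ in $\mathbb C$. The other implication is Theorem 1(a). ∎

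## 5. The Maybe monad

A **distributive Markov category** $\mathbb C$ is a Markov category with coproducts, in which the injections $\iota_1,\iota_2$ are deterministic and $\otimes$ distributes over $+$. Its unit $I$ is terminal. We suppress associators and unitors.

Let $\mathbb M$ be the Kleisli category of the Maybe monad $(-)+I$. As in [DRS, §3.4], we give it the standard copy-discard structure on the Kleisli category of a symmetric monoidal monad:

- A morphism $h:X\to Y$ of $\mathbb M$ is a morphism $\hat h:X\to Y+I$ of $\mathbb C$.
- The composite of $h$ and $h'$ is given by $\hat h;[\hat h',\iota_2]$.
- Their tensor product is given by $(\hat h\otimes\hat h');\ell$. Here $\ell:(Y+I)\otimes(Z+I)\to(Y\otimes Z)+I$ is $\iota_1$ on the summand $Y\otimes Z$, and $\varepsilon;\iota_2$ on the other three summands.
- The functor $\mathbb C\to\mathbb M$, $f\mapsto f;\iota_1$, supplies the symmetry, copy and discard maps. We again write $f$ for the image of $f$.

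Two facts follow directly from these formulas. First, the coproducts of $\mathbb C$ remain coproducts in $\mathbb M$. Second, the morphisms $0$ given by $\hat0=\varepsilon;\iota_2$ are absorbing for composition and tensor, because $I$ is terminal in $\mathbb C$.

**Theorem 5** ([DRS, §3.4]). *$\mathbb M$ is a partial Markov category.*

We construct the same conditional as [DRS] and verify it with Lemma 3.

*Proof.* We calculate in $\mathbb M$. Let $r_Y:Y+I\to Y$ be the morphism given by the identity of $Y+I$ in $\mathbb C$. Then $\iota_1;r_Y=1$ and $\iota_2;r_Y=0$, and $h=\hat h;r_Y$ for every $h:X\to Y$. Let
$$q=[\iota_1\otimes\iota_1,\;\iota_2\otimes\iota_2]:(Y\otimes Z)+I\to(Y+I)\otimes(Z+I),$$
a morphism of $\mathbb C$. We have three identities:
$$\langle r_Y,1\rangle=r_Y;\langle1,\iota_1\rangle,\qquad
q;(r_Y\otimes r_Z)=r_{Y\otimes Z},\qquad
q;\pi;r_Y=r_{Y\otimes Z};\pi.$$
To check them, precompose with the injections, which are deterministic and total. With $\iota_1$, both sides become $\langle1,\iota_1\rangle$, $1$ and $\pi$, respectively. With $\iota_2$, all six sides become $0$.

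Given $h:X\to Y\otimes Z$, let $c:(Y+I)\otimes X\to Z+I$ be a conditional of $k=\hat h;q$ in $\mathbb C$. The second and third identities give $h=k;(r_Y\otimes r_Z)$ and $k;\pi;r_Y=h;\pi$. The first says that $\iota_1$ recovers the input of $r_Y$. By Lemma 3,
$$h=\big((k;\pi)\lhd c\big);(r_Y\otimes1);(1\otimes r_Z)=(h;\pi)\lhd\big((\iota_1\otimes1_X);c;r_Z\big).$$
So $h$ has a conditional. ∎
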